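\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\K}{\mathcal K}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}

\begin{document}

\title[K\"ahler metrics on the Hitchin component]{A short construction of K\"ahler metrics on the space of convex real projective structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kim and Zhang that the space of convex real projective structures on a closed surface of genus $g\ge2$ has a mapping class group invariant K\"ahler metric for which Weil--Petersson Teichm\"uller space is a totally geodesic complex submanifold. The proof needs no information about the sign of any curvature.
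\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g\geq 2$. The character variety $\chi(\pi_1(S),SL(3,\mathbb R))$ has a distinguished component $\chi_H$, found by Hitchin \cite{Hi}, which is a cell containing the Teichm\"uller space $\T$ as its Fuchsian locus. The mapping class group $\Mod(S)$ of orientation preserving classes acts on both spaces, and one would like to extend the Weil--Petersson geometry of $\T$ to $\chi_H$ equivariantly. Invariant Riemannian extensions were studied by Li \cite{Li} and by Bridgeman, Canary, Labourie and Sambarino \cite{BCLS}. Kim and Zhang \cite{KZ} obtained a K\"ahler extension.

\begin{theorem}[Kim--Zhang]\label{main}
The Hitchin component $\chi_H$ has a complex structure and a K\"ahler metric, both invariant under $\Mod(S)$, such that $\T$, with its usual complex structure and the Weil--Petersson metric, is a totally geodesic complex submanifold.
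\end{theorem}

Their proof identifies $\chi_H$ with the dual $\V^*$ of the bundle $\V\to\T$ of cubic differentials, and considers the form
$$\Omega=\pi^*\omega_{WP}+\ddb\|w\|^2 .$$
The substantial step is to show that $\Omega$ is positive everywhere. This is deduced from Wolpert's curvature computation on the Teichm\"uller curve \cite{Wo} and Berndtsson's positivity theorem for direct images \cite{Be}.

We show that this step can be omitted. For any Hermitian holomorphic bundle over a K\"ahler manifold, the corresponding form is positive on an explicit invariant bundle of balls. A radial map identifies the whole bundle equivariantly with this bundle of balls, and we pull back the complex structure together with the metric. The complete argument occupies Sections \ref{levi} and \ref{kahler}.

The complex structure obtained in this way has balls as fibers, whereas the one in \cite[Theorem 5.4]{KZ} has vector spaces as fibers. Theorem \ref{main} does not prescribe a choice. So that nothing is lost, we also prove the statement for the linear structure, again without \cite{Wo} or \cite{Be}.

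\begin{theorem}\label{linear}
The total space of $\V^*$, with its complex structure as a holomorphic vector bundle, has a $\Mod(S)$-invariant K\"ahler metric which is flat on each fiber and for which the zero section is a totally geodesic copy of Weil--Petersson Teichm\"uller space.
\end{theorem}

For this we replace the $L^2$-norm by a norm built from abelian differentials on a finite cover. The inputs are Max Noether's theorem and Riemann's bilinear relations. Theorem \ref{linear} is proved in Section \ref{dual} and is not used for Theorem \ref{main}.

Several ingredients come from earlier work. The form $\Omega$ and the use of the involution $w\mapsto -w$ are taken from \cite{KZ}. Forms of this type go back to Calabi \cite{Ca}, and Lemma \ref{formula} is a standard computation; compare \cite{KZ,KWZ}. Labourie \cite{La2} extended the construction of \cite{KZ} to split groups of rank two, also using Berndtsson's theorem. The work closest to our first argument is that of Kim and Wan \cite{KW}, who pull back a K\"ahler structure from a neighborhood of the Fuchsian locus. They achieve more, since their K\"ahler form is Goldman's symplectic form. They start from the Griffiths negativity of $\V^*$, and then use a Moser argument and an equivariant symplectic immersion theorem. None of these is needed here. Our second argument is an explicit form of the semipositivity of the Hodge bundle, due to Griffiths \cite{Gr}. Passing from canonical to pluricanonical forms by coverings and multiplication maps is a familiar device in algebraic geometry.

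\section{Convex projective structures and the bundle structure}\label{bundle}

A convex real projective structure on $S$ is a realization of $S$ as the quotient of a properly convex domain in $\mathbb{RP}^2$ by a discrete group of projective transformations. By Choi and Goldman \cite{CG}, holonomy identifies the space of marked structures with $\chi_H$.

For $t\in\T$ let $\Sigma_t$ be the corresponding Riemann surface, and let $\K$ denote the canonical bundle. The spaces $V_t=H^0(\Sigma_t,\K^3)$ form a holomorphic vector bundle $\V\to\T$, on which $\Mod(S)$ acts by holomorphic bundle automorphisms \cite{Bers}. If $\lambda^2|dz|^2$ is the hyperbolic metric of $\Sigma_t$, then
$$\|f\,dz^3\|^2=\int_{\Sigma_t}|f|^2\lambda^{-4}\,dx\,dy$$
defines a smooth invariant Hermitian metric on $\V$, the $L^2$-metric.

As in \cite{KZ}, we take as known that the Weil--Petersson metric is an invariant K\"ahler metric on $\T$ \cite{Ah}, and we use the following parametrization.

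\begin{theorem}[Labourie \cite{La1}, Loftin \cite{Lo}; see also {\cite[Theorem 1.2.1]{La2}}]\label{LL}
There is a $\Mod(S)$-equivariant diffeomorphism $\chi_H\to\V$ which sends the Fuchsian point $t\in\T$ to $0\in V_t$.
\end{theorem}

The $L^2$-metric gives an equivariant antilinear isomorphism $\V\to\V^*$, so the same statement holds with $\V^*$ in place of $\V$.

\section{Curvature and the Levi form}\label{levi}

Let $(M,\omega)$ be a K\"ahler manifold and $\pi:E\to M$ a holomorphic vector bundle with a smooth Hermitian metric. We regard the metric as the function $h(w)=\|w\|^2$ on $E$ and put
\begin{equation}\label{Omega}
\Omega=\pi^*\omega+\ddb h .
\end{equation}
This is a closed real $(1,1)$-form. Its pullback to the zero section is $\omega$, because $h$ vanishes there. Let $R$ be the Chern curvature tensor of $E$. The square $|R|^2$ of its pointwise Hilbert--Schmidt norm is a smooth function on $M$.

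\begin{lemma}\label{formula}
The form $\Omega$ is positive at every point $w\in E$ with $|R|(\pi(w))\,h(w)<1$.
\end{lemma}

\begin{proof}
Choose holomorphic coordinates $z^j$ centered at $\pi(w)$ such that $\omega=\sqrt{-1}\sum dz^j\wedge d\bar z^j$ at $z=0$. Choose a holomorphic frame $e_a$ whose Gram matrix satisfies $h_{a\bar b}=\delta_{ab}+O(|z|^2)$. (Start with a frame that is unitary at $0$, and replace $e_a$ by $e_a-\sum_{j,b}z^j\partial_jh_{a\bar b}(0)e_b$.) In this frame $R_{j\bar ka\bar b}=-\partial_j\partial_{\bar k}h_{a\bar b}$ at $z=0$.

In the coordinates $(z,x)\mapsto\sum x^ae_a(z)$ of $E$ we have $h=\sum h_{a\bar b}(z)x^a\bar x^b$, and the mixed derivatives $\partial^2h/\partial z^j\partial\bar x^b$ vanish at $z=0$. So at $w=(0,x)$ the Hermitian form of $\Omega$ takes on a tangent vector $(u,v)$ the value
$$|u|^2+|v|^2-\sum R_{j\bar ka\bar b}\,u^j\bar u^kx^a\bar x^b .$$
By the Cauchy--Schwarz inequality this is at least $\bigl(1-|R|\,h(w)\bigr)|u|^2+|v|^2$.
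\end{proof}

\section{The K\"ahler structure}\label{kahler}

By a \emph{symmetry} of $E$ we mean a holomorphic bundle automorphism which preserves $h$ and covers a biholomorphism of $M$ preserving $\omega$. Symmetries preserve $\Omega$ and $|R|$.

\begin{theorem}\label{general}
The smooth manifold $E$ has a complex structure and a K\"ahler metric, invariant under all symmetries, for which the zero section is a holomorphic, isometric and totally geodesic embedding of $(M,\omega)$.
\end{theorem}

\begin{proof}
Let $\kappa=(1+|R|^2)\circ\pi$, and let
$$D=\{w\in E:\ \kappa(w)h(w)<1\}.$$
Since $|R|\le1+|R|^2$, Lemma \ref{formula} shows that $\Omega$ is a K\"ahler form on the open set $D$. The map
$$F:E\longrightarrow D,\qquad F(w)=\frac{w}{\sqrt{1+\kappa(w)h(w)}},$$
is a diffeomorphism, with inverse $w\mapsto w/\sqrt{1-\kappa(w)h(w)}$. Give $E$ the complex structure and the K\"ahler metric pulled back from $D$ by $F$. Symmetries preserve $D$ and $\Omega$ and commute with $F$, so they preserve both structures.

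The map $F$ is the identity on the zero section, which is a holomorphic and isometric copy of $(M,\omega)$ in $(D,\Omega)$. Finally, the zero section is the fixed point set of the symmetry $w\mapsto-w$. The fixed point set of an isometry is totally geodesic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{general} to $M=\T$ with the Weil--Petersson form and to $E=\V$ with the $L^2$-metric. Mapping classes act as symmetries. Transport the resulting structure to $\chi_H$ by Theorem \ref{LL}.
\end{proof}

\begin{remark}
One may equally take $E=\V^*$. Then $\Omega$ is the form of Kim and Zhang. Since $dF$ is the identity along the zero section, the resulting metric agrees with theirs on the full tangent space of $\chi_H$ at each Fuchsian point.
\end{remark}

\section{The linear complex structure on the dual bundle}\label{dual}

To keep the linear complex structure, we look for an invariant Hermitian metric $h$ on $\V^*$ which is plurisubharmonic as a function. We use the following classical result \cite[p.~117]{ACGH}.

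\begin{theorem}[Max Noether]\label{noether}
If $X$ is a non-hyperelliptic compact Riemann surface of genus at least $3$, then multiplication $H^0(X,\K)^{\otimes k}\to H^0(X,\K^k)$ is surjective for every $k\geq1$.
\end{theorem}

Let $\hat S\to S$ be the unramified cover with deck group $G=H_1(S,\mathbb Z/2)\cong(\mathbb Z/2)^{2g}$. As $\T$ is contractible, the corresponding covers $\hat\Sigma_t\to\Sigma_t$ form a holomorphic family over $\T$.

No $\hat\Sigma_t$ is hyperelliptic. Indeed, a hyperelliptic involution is central in the automorphism group, and it has fixed points, so it would not belong to $G$. Then $G$ would act faithfully on the quotient sphere. This is impossible, since a finite abelian subgroup of $PSL(2,\mathbb C)$ is generated by two elements.

The spaces $H_t=H^0(\hat\Sigma_t,\K)$ form a holomorphic vector bundle over $\T$, with the Hermitian metric $\|\alpha\|^2=\sqrt{-1}\int\alpha\wedge\bar\alpha$. A holomorphic section of this bundle has holomorphic periods, that is, its class in $H^1(\hat S,\mathbb C)$ depends holomorphically on $t$ \cite{Bers}. Identify $V_t$ with the $G$-invariant cubic differentials on $\hat\Sigma_t$, and define a holomorphic bundle map by
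$$m_t:H_t^{\otimes3}\to V_t,\qquad m_t(\alpha_1\otimes\alpha_2\otimes\alpha_3)=\frac1{|G|}\sum_{\sigma\in G}\sigma^*(\alpha_1\alpha_2\alpha_3).$$
It is surjective by Theorem \ref{noether}. Therefore
$$h(w)=\|w\circ m_t\|^2,\qquad w\in V_t^*,$$
is a smooth Hermitian metric on $\V^*$. Here the norm is that of a linear functional on the Hilbert space $H_t^{\otimes3}$. Every biholomorphism $\Sigma_t\to\Sigma_s$ lifts to a biholomorphism $\hat\Sigma_t\to\hat\Sigma_s$ which normalizes $G$ and induces an isometry between $H_s$ and $H_t$. Hence $h$ is $\Mod(S)$-invariant.

\begin{lemma}\label{psh}
We have $\ddb h\geq0$ on $\V^*$.
\end{lemma}

\begin{proof}
Fix $s\in\T$. Since $H^1(\hat S,\mathbb C)=H_s\oplus\overline{H_s}$, the class of $\alpha\in H_t$ can be written uniquely as $[\beta]+[\bar\gamma]$ with $\beta,\gamma\in H_s$. The integral of $\alpha\wedge\bar\alpha$ depends only on this class, so
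$$\|\alpha\|^2=\|\beta\|^2-\|\gamma\|^2\le\|\beta\|^2 .$$
Thus $\alpha\mapsto\beta$ is an injective map between spaces of equal dimension, and its inverse $A_t:H_s\to H_t$ has norm at most $1$. Moreover $A_s$ is the identity, and $A_t$ is holomorphic in $t$ because periods are. Consequently
$$\Phi(w)=w\circ m_t\circ A_t^{\otimes3},\qquad w\in V_t^*,$$
is a holomorphic map from $\V^*$ to the fixed Hilbert space $(H_s^{\otimes3})^*$, and
$$h\geq\|\Phi\|^2\ \text{ on }\V^*,\qquad h=\|\Phi\|^2\ \text{ on }V_s^* .$$
Each point of $V_s^*$ is a minimum of the smooth function $h-\|\Phi\|^2$. At such a point $\ddb h\geq\ddb\|\Phi\|^2\geq0$. As $s$ was arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
Define the closed invariant form $\Omega$ on $\V^*$ by \eqref{Omega}, using $\omega_{WP}$ and this $h$. By Lemma \ref{psh} both summands are semipositive. The first is positive on every vector that is not tangent to a fiber. The second restricts on each fiber to the flat form of a positive definite Hermitian metric. So $\Omega$ is a K\"ahler form, flat on the fibers. It restricts to $\omega_{WP}$ on the zero section, which is totally geodesic because it is the fixed point set of the isometry $w\mapsto-w$.
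\end{proof}

The Hermitian metric in this section is not the dual $L^2$-metric, and we do not reprove the Griffiths positivity of the $L^2$-metric established in \cite{KZ}.

\begin{remark}
Neither argument depends on the degree being three. Theorem \ref{general} applies to any finite direct sum of the bundles with fibers $H^0(\Sigma_t,\K^k)$, $k\geq2$. The proof of Theorem \ref{linear} applies to the dual of such a sum, by using $k$ tensor factors for each summand and adding the resulting metrics. Labourie's equivariant parametrization \cite[Theorem 1.2.1]{La2} then gives Theorem \ref{main} for the Hitchin component of every split real simple group of rank two, as was first proved in \cite{La2}.
\end{remark}

\end{document}
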